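\documentclass[11pt, a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\piA}{\pi_0^{\A^1}}
\newcommand{\Yet}{Y^{\mathrm{et}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{$\A^1$-connected components of log rationally connected varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

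\begin{abstract}
Let $X$ be a smooth, not necessarily proper, variety in characteristic zero on which two general geometric points are joined by an affine line. We prove that over a $p$-adic field the rational points of $X$ fall into finitely many $\A^1$-connected components, and that over the real numbers these components are the connected components of $X(\R)$. Both statements hold already for the second iterate of the $\A^1$-chain connected components construction, and both fail for the first. Over any field of characteristic zero we prove Morel's conjecture for $X$: its sheaf of $\A^1$-connected components is $\A^1$-invariant.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero. By a variety we mean a geometrically integral quasi-projective $k$-scheme. For a Nisnevich sheaf of sets $\mathcal F$ on the category $Sm_k$ of smooth $k$-schemes, let $\cS(\mathcal F)$ be the quotient sheaf of $\mathcal F$ by naive $\A^1$-homotopies. The colimit $\cL(\mathcal F)$ of the iterates $\cS^n(\mathcal F)$ is the universal $\A^1$-invariant quotient of $\mathcal F$ \cite{BHS}. For a smooth variety $X$ there is thus an epimorphism
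\begin{equation}
\label{eqn comparison}
\piA(X) \longrightarrow \cL(X) = \varinjlim_n \cS^n(X).
\end{equation}
It is an isomorphism exactly when $\piA(X)$ is $\A^1$-invariant, as Morel conjectured \cite[Conjecture 1.12]{Morel}. Ayoub \cite{Ayoub} disproved the conjecture for general spaces. It holds for $H$-groups \cite{Choudhury}, for classifying spaces of reductive groups \cite{EKW} and for smooth affine complex surfaces \cite{CMR}, among other cases.

Balwe, Rani and Sawant \cite[Theorem 2.2]{BRS} proved that \eqref{eqn comparison} is always bijective on fields. They also showed that no fixed number of iterations suffices for all sheaves. Their formula leaves open what the sets $\piA(X)(K)$ actually look like. If $X$ is proper, then $\piA(X)(K)$ is the set of $R$-equivalence classes \cite{AM}, and Koll\'ar \cite{Kollar-local} proved that this set is finite when $X$ is rationally connected and $K$ is local. For open varieties the known descriptions concern homogeneous spaces, such as anisotropic groups \cite{BS} and affine quadrics \cite{BG}.

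We treat the open counterparts of rationally connected varieties. A smooth variety $X$ is \emph{log rationally connected} if there are a $\bar k$-variety $M$ and a morphism $G: M \times \A^1 \to X_{\bar k}$ such that $(G(-,0), G(-,1)): M \to X_{\bar k} \times X_{\bar k}$ is dominant. Examples are smooth projective rationally connected varieties, all homogeneous spaces of semisimple groups, and the interiors of general log Fano complete intersections \cite{CZ}. Our first result removes properness from Koll\'ar's theorem.

\begin{theorem}
\label{theorem local}
Let $X$ be a smooth log rationally connected variety over a local field $K$ of characteristic zero.
\begin{enumerate}[label=$(\arabic*)$]
\item The fibres of $X(K) \to \cS^2(X)(K)$ are open, and $\cS^2(X)(K)$ is finite.
\item The set $\piA(X)(K)$ is finite, and it equals $\cS^n(X)(K)$ for all large $n$.
\item If $K = \R$, then $\cS^2(X)(\R) = \piA(X)(\R) = \pi_0(X(\R))$.
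\end{enumerate}
\end{theorem}

Thus every $\A^1$-homotopy invariant of points of $X$, for instance the value of a class in algebraic $K$-theory, is locally constant on $X(K)$ and takes finitely many values. One iteration is not enough. If $X$ is the norm one group of a quaternion division algebra over $K$, then $X(K)$ is compact, so $\cS(X)(K) = X(K)$ is uncountable. For surfaces with a rational point, log rational connectedness is also necessary for finiteness (Proposition \ref{proposition converse}).

Our second result is Morel's conjecture for the same class of varieties.

\begin{theorem}
\label{theorem Morel}
Let $X$ be a smooth log rationally connected variety over a field $k$ of characteristic zero.
\begin{enumerate}[label=$(\arabic*)$]
\item If $\cO$ is the henselization of a local ring of a smooth $k$-scheme and $\kappa$ is its residue field, then $\piA(X)(\cO) \to \piA(X)(\kappa)$ is bijective.
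\item The sheaf $\piA(X)$ is $\A^1$-invariant, so that \eqref{eqn comparison} is an isomorphism.
\end{enumerate}
\end{theorem}

Two difficulties arise that are absent in the proper case. The variety $X$ may contain no affine line over the ground field, and $X(K)$ need not be compact, so that openness of the classes does not give finiteness. For the first, we use rational curves that do leave $X$, but only at points with large residue field and divisible contact order. Such punctures can be filled by naive homotopies. For groups this idea is due to Balwe and Sawant \cite{BS}; see also \cite{Sawant}. For the second, we construct in Section \ref{section compactification} a smooth variety $Y$ over a compactification of $X$. A compact subset of $Y(K)$ covers a dense subset of $X(K)$, and rational curves on $Y$ are forced to cross the boundary in the required way. We then apply Koll\'ar's method of combs with conjugate teeth at the points of this compact set, including those at infinity. The teeth are supplied by Section \ref{section very free}.

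\section{Field-valued points and ghost homotopies}

We evaluate presheaves on cofiltered limits of smooth schemes, with affine transition maps, by taking colimits. In particular we evaluate them on arbitrary field extensions $F/k$. This preserves $\A^1$-invariance and Nisnevich gluing, and the constructions $\cS$ and $\piA$ commute with extension of the base field (see \cite[Appendix A]{Hoyois}). The map $X \to \piA(X)$ is surjective on fields and on henselian local rings of smooth schemes \cite[\S 2, Corollary 3.22]{MV}.

For $x, y \in X(F)$ we write $x \approx y$ if $x$ and $y$ have the same image in $\cS^2(X)(F)$. By \cite[Theorem 2.2]{BRS}, they then have the same image in $\piA(X)(F)$. For a closed point $q \in \PP^1_F$, let $\cO_q^h$ be the henselian local ring at $q$ and $F_q^h$ its fraction field. The next lemma describes the simplest ghost homotopies in the sense of \cite{BHS}.

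\begin{lemma}
\label{lemma ghost}
Let $f: \PP^1_F \dashrightarrow X$ be a rational map that is regular at $0$ and $\infty$. Suppose that for every point $q$ at which $f$ is not regular, the point $f \in X(F_q^h)$ is naively $\A^1$-homotopic to a point of $X(\cO_q^h)$. Then $f(0) \approx f(\infty)$.
\end{lemma}

\begin{proof}
Put $C = \PP^1_F \setminus \{1\} \cong \A^1_F$, and let $U \subset C$ be the locus where $f$ is regular. By Nisnevich gluing, a section of $\cS(X)$ over $C$ is the same as a section over $U$ together with sections over the $\cO_q^h$, for $q \in C \setminus U$, that agree with it over the $F_q^h$. Hence $f|_U$ extends to an element of $\cS(X)(C)$. This is a naive homotopy in $\cS(X)$ from $f(0)$ to $f(\infty)$.
\end{proof}

\begin{lemma}
\label{lemma cover}
Let $X$ be smooth and log rationally connected. There are a dense open subset $X^\circ \subset X$ and a surjective finite \'etale morphism $\pi: \widetilde X \to X^\circ$ with the following property. For any $F$ and $q$, every point of $X^\circ(F_q^h)$ that lifts to $\widetilde X(F_q^h)$ is naively $\A^1$-homotopic in $X$ to a point of $X(\cO_q^h)$.
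\end{lemma}

\begin{proof}
Let $G: M \times \A^1 \to X_{\bar k}$ be as in the definition. For a general point $x_0 \in X(\bar k)$, the fibre $M_0 = G(-,1)^{-1}(x_0)$ dominates $X_{\bar k}$ under $G(-,0)$. Descend these data to a finite extension $l/k$ and regard $M_0$ as a $k$-scheme. A closed point of the generic fibre of $M_0 \to X$ spreads out to a finite \'etale cover $\widetilde X \to X^\circ$ with an $X$-morphism $\widetilde X \to M_0$.

A lift of $x \in X^\circ(F_q^h)$ to $\widetilde X$ therefore gives a $k$-embedding $l \to F_q^h$ and a naive homotopy from $x$ to $x_0 \in X(l)$. The image of $l$ lies in $\cO_q^h$, because this ring is normal and contains $k$.
\end{proof}

The last lemma of this section is a standard consequence of the presentation method of Gabber; compare \cite{Choudhury}.

\begin{lemma}
\label{lemma generic}
Let $\cO$ be the henselian local ring of a smooth variety at a $k$-point. Let $x \in X(\cO)$ and $x_0 \in X(k)$. If $x$ and $x_0$ agree in $\piA(X)$ over the fraction field of $\cO$, then they agree in $\piA(X)(\cO)$.
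\end{lemma}

\begin{proof}
Let $\cX$ be an $\A^1$-fibrant model of $X$. The two points agree in $\pi_0(\cX(\cO[1/g]))$ for some $g \neq 0$, and we may assume that $g$ is not a unit. Choose coordinates such that $\cO$ is the henselization of $k[t_1, \dots, t_n]$ at the origin and $g(0, \dots, 0, t_n) \neq 0$. Let $\cO'$ be the henselization of $k[t_1, \dots, t_{n-1}]$ at the origin.

By Weierstrass preparation, $Z = \Spec \cO/(g)$ is finite over $\cO'$ and is a closed subscheme of $\A^1_{\cO'}$, and $\Spec \cO$ is the limit of its Nisnevich neighbourhoods. By Nisnevich excision, $x$ and the constant map $x_0$ on $\A^1_{\cO'} \setminus Z$ glue to an element of $\pi_0(\cX(\A^1_{\cO'}))$. The section $t_n = 1$ misses $Z$. By $\A^1$-invariance the glued element is therefore the constant $x_0$, and so is its restriction $x$.
\end{proof}

\section{Very free curves on open varieties}
\label{section very free}

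A morphism $f: \PP^1 \to Y$ to a smooth variety is \emph{very free} if $f^*T_Y$ is ample. We need very free curves through prescribed points of a variety that is not proper. Their existence is called strong rational connectedness in \cite{HT}, and Xu \cite{Xu} established it for many surfaces. We include a proof of the general case. The idea of modifying a curve near one place along a rational curve defined over the Laurent series field comes from Roth and Starr \cite{RS}.

\begin{proposition}
\label{proposition strong}
Let $Y$ be a smooth variety over an algebraically closed field $\kappa$ of characteristic zero. If $Y$ contains a very free curve, then every point $p \in Y(\kappa)$ lies on one.
\end{proposition}

\begin{proof}
We may assume that $n = \dim Y > 0$. Let $U \subset Y$ be the open set swept out by the very free curves. By \cite[IV.3.9.4]{Kollar-book}, any two geometric points of $U$ lie on a very free curve, and every morphism $\PP^1 \to Y$ that meets $U$ has image in $U$. It is therefore enough to find a morphism $\PP^1 \to Y$, over some extension of $\kappa$, that passes through $p$ and meets $U$.

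\smallskip
\noindent\emph{Step 1: a family of curves over a punctured disc.}
Fix $y_0 \in U(\kappa)$ and \'etale coordinates centred at $y_0$. For a vector $z$ with entries in the maximal ideal of a complete local $\kappa$-algebra, let $\langle z \rangle$ be the point of $Y$ that reduces to $y_0$ and has coordinates $z$. Choose a nonconstant arc $\gamma \in Y(\kappa[[t]])$ with $\gamma(0) = p$ and with generic point in $U$. Put $L = \kappa((t))$. After replacing $t$ by a root of itself, there is a very free curve $h_0: \PP^1_L \to Y$ with $h_0(0) = y_0$ and $h_0(\infty) = \gamma$.

The $L$-scheme of very free curves $h$ with $h(\infty) = \gamma$ is smooth over $Y_L$ under $h \mapsto h(0)$. By the implicit function theorem this map has an analytic section through $h_0$ over a polydisc $|z_i| \leq |t|^N$ around $y_0$, for some $N \geq 1$. Put $z = t^N \zeta$. The Tate algebra of the polydisc embeds in $A = \kappa[[t, \zeta_1, \dots, \zeta_n]][1/t]$. We obtain a morphism
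\[
h: \PP^1_A \to Y, \qquad h(\zeta; 0) = \langle t^N \zeta \rangle, \qquad h(\zeta; \infty) = \gamma,
\]
where $h(\zeta; u)$ denotes the value at the point $u = u_1/u_0$ of $\PP^1$.

Embed $Y$ in $\PP^s$. As $A$ is factorial, $h$ is given by a vector $P(t, \zeta; u_0, u_1)$ of binary forms of some degree $e$, with coefficients in $\kappa[[t,\zeta]]$ and without common zero on $\PP^1_A$. Let $\Gamma(t)$ be a primitive vector of homogeneous coordinates of $\gamma$. Then $P(t,\zeta;0,1) = t^a \nu\, \Gamma(t)$, where $a \geq 0$ and $\nu$ is a unit of $\kappa[[t,\zeta]]$. Fix an integer $b > a$. For a new variable $\eps$ we have
\begin{equation}
\label{eqn centre}
P(t, \zeta; t^b, \eps) \equiv \eps^e t^a \nu\, \Gamma(t) \pmod{t^b}.
\end{equation}

\smallskip
\noindent\emph{Step 2: formal gluing.}
Let $g$ be a very free curve with $g(0) = y_0$, and put $f_0(t) = g(t^{N+1})$ and $\mathcal E = f_0^*T_Y$. Then $H^1(\PP^1, \mathcal E(-N[0])) = 0$, and over $\kappa[[t]]$ we have $f_0 = \langle t^N \zeta^0 \rangle$ with $\zeta^0 \in t\kappa[[t]]^n$. Let $C = \PP^1 \setminus \{0\}$. We claim that there are a formal deformation $f_\eps$ of $f_0|_C$ over $\kappa[[\eps]]$ and a vector $\zeta^\eps \in \kappa[[t,\eps]]^n$ reducing to $\zeta^0$ such that
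\begin{equation}
\label{eqn gluing}
f_\eps = h(\zeta^\eps; \eps/t^b) \quad \text{in } Y(L[\eps]/(\eps^j)), \text{ for every } j \geq 1.
\end{equation}

For $j = 1$ this holds by the choice of $\zeta^0$. Given a solution modulo $\eps^j$, lift $f_\eps$ and $\zeta^\eps$ to order $j+1$. This is possible because $C$ is affine and $Y$ is smooth. The two sides of \eqref{eqn gluing} then differ by an element of $\Gamma(\Spec L, \mathcal E)$. Changing the lift of $f_\eps$ changes this element by an arbitrary element of $\Gamma(C, \mathcal E)$. Since $\eps/t^b$ vanishes modulo $\eps$ and $h(\zeta;0) = \langle t^N\zeta\rangle$, changing the lift of $\zeta^\eps$ changes it by an arbitrary element of $t^N \Gamma(\Spec \kappa[[t]], \mathcal E)$. The quotient of $\Gamma(\Spec L, \mathcal E)$ by these two subspaces is $H^1(\PP^1, \mathcal E(-N[0])) = 0$. This proves the claim.

\smallskip
\noindent\emph{Step 3: algebraization.}
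Over $C$, take the line bundle $f_\eps^*\cO(1)$ with its $s+1$ sections. Over $\kappa[[t,\eps]]$, take the trivial line bundle with the sections $P(t, \zeta^\eps; t^b, \eps)$. By \eqref{eqn gluing} these data are uniquely isomorphic over each ring $L[\eps]/(\eps^j)$. They glue to a compatible system of line bundles with sections on the schemes $\PP^1_{\kappa[\eps]/(\eps^j)}$. By Grothendieck's existence theorem the system comes from a line bundle with $s+1$ sections on $\PP^1_{\kappa[[\eps]]}$. After common zeros are removed, the sections define a morphism $f: \PP^1_{\kappa((\eps))} \to \PP^s$.

By \eqref{eqn centre} we have $f(0) = p$. Every other point $q$ of the generic fibre lies in the image of the spectrum of the completed local ring at some closed point $c$ of the special fibre. If $c \in C$, then $f$ is given on that ring by $f_\eps$. If $c = 0$, then $q$ lifts to $\Spec \kappa[[t,\eps]][1/t]$, where $f$ factors through $h$. In both cases $f(q) \in Y$. So $f$ is a morphism to $Y$. It meets $U$ because $f_0(C)$ does.
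\end{proof}

\section{A partial compactification}
\label{section compactification}

In this section $X$ is a smooth log rationally connected variety over $k$. Fix $\pi: \widetilde X \to X^\circ$ as in Lemma \ref{lemma cover}. Let $\delta$ be its degree and put $m = \delta!$. Let $k'/k$ be a finite extension of degree $d$.

We use a smooth projective variety $\overline X \supset X^\circ$ with a simple normal crossing divisor $\sum_{i \in I} D_i$ and a subset $I_\infty \subset I$. We require that $X' = \overline X \setminus \bigcup_{i \in I_\infty} D_i$ has a projective morphism to $X$ that is an isomorphism over $X^\circ$. Two choices will occur, both available by resolution of singularities.
\begin{enumerate}[label=(\Alph*)]
\item $X' = X$, $I = I_\infty$ and $k' = k$.
\item $\bigcup_{i \in I} D_i = \overline X \setminus X^\circ$, and $k'$ is arbitrary.
\end{enumerate}

Let $\Sigma$ be the blow-up of $\PP^2$ at $[0:0:1]$, with exceptional curve $E$. Let $B$ be the Weil restriction of $\Sigma_{k'}$ to $k$, so that $B_{\bar k} = \Sigma_{\bar k}^d$. The sum of the $d$ pullbacks of $E$ descends to a divisor $H \subset B$. A smooth geometric point of $H$ lies on exactly one of these pullbacks. Hence the smooth locus of $H$ has a $k$-morphism to $\Spec k'$. Put
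\[
(B_i, H_i) =
\begin{cases}
(B,\ mH) & \text{if } i \in I_\infty, \\
(B \times \Sigma,\ m(H \times \Sigma) + B \times E) & \text{if } i \notin I_\infty.
\end{cases}
\]
We call the divisors $B \times E$ in the second line \emph{auxiliary}.

Let $Y$ be the scheme over $\overline X \times \prod_i B_i$ that parametrizes families of isomorphisms $\cO(H_i) \cong \cO(D_i)$ identifying the canonical sections. It is a variant of the root construction of \cite{Cadman}. If $x_i$ and $h_i$ are local equations of $D_i$ and $H_i$, then $Y$ is given locally by
\begin{equation}
\label{eqn Y}
x_i = \lambda_i h_i, \qquad \lambda_i \in \mathbb G_m \qquad (i \in I).
\end{equation}
The $x_i$ that vanish at a point have independent differentials there, and the remaining equations determine their $\lambda_i$. So $Y \to \prod_i B_i$ is smooth. Consequently the open subset where no $h_i$ vanishes is dense. This subset is isomorphic to $(\overline X \setminus \bigcup_i D_i) \times \prod_i (B_i \setminus H_i)$. Thus $Y$ is a smooth variety.

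Let $Y^\circ \subset Y' \subset Y$ be the preimages of $X^\circ \subset X'$. Let $\varphi: Y' \to X$ be the natural map, and put $\partial = Y \setminus Y'$. Let $\widetilde Y \to Y$ be the normalization of $Y$ in $Y^\circ \times_{X^\circ} \widetilde X$, and let $\Yet \subset Y$ be the largest open subset over which it is \'etale.

\begin{lemma}
\label{lemma Y}
\begin{enumerate}[label=$(\alph*)$]
\item Every point of $Y(\bar k)$ lies on a very free curve.
\item The closed set $\partial \setminus \Yet$ has codimension at least two in $Y$.
\item In case {\rm (B)}, every point of $Y$ that does not lie over an auxiliary divisor belongs to $\Yet$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ We work over an algebraically closed extension of $k$. Let $\Delta$ be an effective divisor on $\PP^1$, possibly zero, that avoids $0$ and $1$. Let $\theta$ be a binary form defining it. Let $l_1, l_2$ be independent linear forms, and let $\rho$ be a form of degree $\deg \theta + 1$ that is prime to $\theta$. Then $[\theta l_1 : \theta l_2 : \rho]$ defines a morphism $\beta: \PP^1 \to \Sigma$ with $\beta^*E = \Delta$. We may choose the forms so that $(\beta(0), \beta(1))$ is any given general pair of points of $\Sigma$.

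Now let $(y, y')$ be a geometric generic point of $Y \times Y$. There is $g: \A^1 \to X$ with $g(0) = \varphi(y)$ and $g(1) = \varphi(y')$. It lifts to $X'$ and extends to $\PP^1 \to \overline X$. Put $f(t) = g(t^m)$. For $i \in I_\infty$, the divisor $f^*D_i$ is a multiple of $m[\infty]$. By the previous paragraph there are morphisms $\beta_i: \PP^1 \to B_i$ with $\beta_i^*H_i = f^*D_i$ whose values at $0$ and $1$ are the images of $y$ and $y'$. For $i \notin I_\infty$ we obtain all of $f^*D_i$ from the auxiliary divisor. These maps define a morphism $\PP^1 \to Y$ through $y$ and $y'$.

So the evaluation $\Hom(\PP^1, Y) \to Y \times Y$ at $0$ and $1$ is dominant. In characteristic zero its differential is surjective at some point, and such a point is a very free curve. Now apply Proposition \ref{proposition strong}.

$(b)$ and $(c)$ Let $\xi$ be a generic point of the preimage in $Y$ of a non-auxiliary component of $H_i$. Near $\xi$ the only nontrivial equation in \eqref{eqn Y} is $x_i = \lambda h^m$, where $h$ is a local equation of $H$. Thus $\xi$ maps to the generic point of $D_i$, and the extension of discrete valuation rings has ramification index $m$. The ramification indices of $\pi$ along $D_i$ divide $m$. By Abhyankar's lemma \cite[Tag 0BRM]{Stacks}, $\xi \in \Yet$.

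All generic points of $\partial$ are of this kind, which proves $(b)$. In case (B) the set $Y \setminus Y^\circ$ is the union of the preimages of the $H_i$. So $(c)$ follows from purity of the branch locus.
\end{proof}

\begin{lemma}
\label{lemma crossing}
Let $f: \PP^1_F \to Y$ be a morphism that meets $Y^\circ$, with $f(0), f(\infty) \in Y'$. Suppose that for every $q \in f^{-1}(\partial)$ the point $f(q)$ lies in $\Yet$ and lifts to an $F(q)$-point of $\widetilde Y$. Then $\varphi f(0) \approx \varphi f(\infty)$.
\end{lemma}

\begin{proof}
By Hensel's lemma, the restriction of $f$ to $\cO_q^h$ lifts to $\widetilde Y$ for each such $q$. Hence $\varphi f \in X^\circ(F_q^h)$ lifts to $\widetilde X$. The map $\varphi f$ is regular outside $f^{-1}(\partial)$, so Lemmas \ref{lemma cover} and \ref{lemma ghost} apply.
\end{proof}

The following proposition is the main step. The point $w$ in it is allowed to lie on $\partial$.

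\begin{proposition}
\label{proposition comb}
Let $w \in Y(k)$. Assume either that $w \in Y'$, or that $w \in \Yet$ and $k'$ splits the fibre of $\widetilde Y$ over $w$. Then there are a smooth variety $T$, a point $\tau_0 \in T(k)$, a dense open subset $T^\circ \subset T$ and a smooth morphism
\[
(e_0, e_\infty): T \to Y \times Y, \qquad \tau_0 \mapsto (w,w),
\]
such that $\varphi e_0(\tau) \approx \varphi e_\infty(\tau)$ for every field $F/k$ and every $\tau \in T^\circ(F)$ that maps to $Y' \times Y'$. If $k' = k$, then we can also arrange that $T^\circ \cap e_\infty^{-1}(w)$ is dense in $e_\infty^{-1}(w)$.
\end{proposition}

\begin{proof}
Put $n = \dim Y$.

\smallskip
\noindent\emph{Step 1: the teeth.}
By Lemma \ref{lemma Y}$(a)$, the scheme of very free curves $g$ with $g(0) = w$ is nonempty. Its evaluation map to $Y$ is smooth on $\PP^1 \setminus \{0\}$, and so is the map $g \mapsto g'(0)$ to the tangent space $T_wY$. By Lemma \ref{lemma Y}$(b)$ and the assumption on $w$, a general such $g$ meets $Y^\circ$ and avoids $\partial \setminus \Yet$. Choose $n$ such curves whose tangent vectors at $0$ are independent. Choose a finite extension $k_1/k$ over which they are defined and such that $\widetilde Y$ splits over each of the finite $k_1$-schemes $g^{-1}(\partial)$.

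Let $p_1, \dots, p_n \in k[t]$ be distinct monic irreducible polynomials with $p_j(0) \neq 0$ and $k[t]/(p_j) \cong k_1$. Represent elements of $k_1$ by polynomials $a(t)$ of degree less than $\deg p_j$. Then $\ell_j(a) = a(0)/p_j(0)$ is a nonzero $k$-linear form on $k_1$.

As $g$ runs over our $n$ curves and $\ell$ over the $k$-linear forms on $k_1$, the vectors $(\ell \otimes \mathrm{id})(g'(0))$ span $T_wY$. For each $j$, every nonzero $\ell$ has the form $\ell_j(\alpha\, \cdot)$ with $\alpha \in k_1^\times$. So among the reparametrizations $g(\alpha u)$ of our curves we can find $g_1, \dots, g_n$ such that the vectors
\[
v_j = (\ell_j \otimes \mathrm{id})(g_j'(0)), \qquad 1 \leq j \leq n,
\]
form a basis of $T_wY$.

\smallskip
\noindent\emph{Step 2: the family.}
Let $c_1, \dots, c_n$ be the coordinates of $\A^n$. Let $\cC$ be the blow-up of $\PP^1 \times \A^n$ along the disjoint subschemes $\{p_j(t) = c_j = 0\}$. It is flat and projective over $\A^n$, with sections $0$ and $\infty$, and its fibres over $\mathbb G_m^n$ are projective lines. The fibre $C_0$ over the origin consists of a handle $\PP^1_k$ and $n$ teeth $\PP^1_{k_1}$. The $j$th tooth has coordinate $u_j = c_j/p_j(t)$ and meets the handle at $u_j = 0$. Define $f_0: C_0 \to Y$ to be the constant $w$ on the handle and $g_j$ on the $j$th tooth.

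Let $\tau_0$ be the point $[f_0]$ of $T = \Hom_{\A^n}(\cC, Y \times \A^n)$. Let $c: T \to \A^n$ be the projection, and let $e_0, e_\infty$ be the evaluations at $0$ and $\infty$. Restriction to the handle gives an exact sequence
\[
0 \to \bigoplus_j g_j^*T_Y(-1) \to f_0^*T_Y(-[\infty]) \to \cO_{\PP^1}(-1)^{n} \to 0.
\]
Hence $H^1(C_0, f_0^*T_Y(-[\infty])) = 0$. Replace $T$ by a connected affine neighbourhood of $\tau_0$ on which this vanishing persists. Then $(c, e_\infty): T \to \A^n \times Y$ is smooth \cite[II.1.7]{Kollar-book}.

We check that $(e_0, e_\infty)$ is smooth at $\tau_0$. Fix $j$. There is a deformation $f$ of $f_0$ over $k[\eps]/(\eps^2)$ with $c_j = \eps$, with $c_i = 0$ for $i \neq j$, and with $f(\infty) = w$. Let $z$ be a local function on $Y$ that vanishes at $w$. On the handle, away from the nodes, we have $z \circ f = \eps\, r(t)$ for a regular function $r$ with $r(\infty) = 0$. Near the $j$th node,
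\[
z \circ f \equiv a(t)\, u_j \pmod{u_j^2,\ \eps}, \qquad u_j\, p_j(t) = \eps,
\]
where $a(t)$ represents $dz(g_j'(0)) \in k_1$. So $r - a/p_j$ is regular at this node. The same computation with $u_i p_i = 0$ shows that $r$ is regular at the other nodes. Hence $r = a/p_j$ and $r(0) = dz(v_j)$. Our tangent vector therefore maps to $(v_j, 0)$. Since the $v_j$ form a basis and $e_\infty$ is smooth, $(e_0, e_\infty)$ is smooth at $\tau_0$. Shrink $T$ so that it is smooth everywhere and so that every curve in the family meets $Y^\circ$.

\smallskip
\noindent\emph{Step 3: the crossings.}
Let $Z \subset \cC \times_{\A^n} T$ be the preimage of $\partial$ under the universal map. It is proper over $T$. Its fibre $Z_0$ over $\tau_0$ consists of finitely many points of the teeth, together with the handle if $w \in \partial$. This fibre maps to $\Yet$. After shrinking $T$, all of $Z$ does. Then $\widetilde Y$ pulls back to a finite \'etale cover of $Z$.

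This cover splits over $Z_0 \otimes_k k'$. At the isolated points this follows from the choice of $k_1$, and on the handle from the assumption on $w$. Finite \'etale covers of a proper scheme over a henselian local ring are equivalent to those of its closed fibre \cite[Tag 0A48]{Stacks}. So, after replacing $(T, \tau_0)$ by a connected affine \'etale neighbourhood with the same residue field, the cover splits over $Z \otimes_k k'$.

Let $T^1 = c^{-1}(\mathbb G_m^n)$. Its points give free morphisms $\PP^1 \to Y$, so the evaluation $\PP^1 \times T^1 \to Y$ is smooth. Let $W \subset Y$ be the union, over $i \in I_\infty$, of the preimages of the singular locus of $H \subset B_i$. It has codimension at least two. Hence the curves that avoid $W$ form a dense open subset $T^\circ \subset T^1$.

Let $f: \PP^1_F \to Y$ correspond to $\tau \in T^\circ(F)$, and let $q \in f^{-1}(\partial)$. Then $f(q)$ lies over the smooth locus of $H$ in some $B_i$, so there is a $k$-embedding $k' \to F(q)$. Thus $q$ lifts to $Z \otimes_k k'$, and hence to $\widetilde Y$. Lemma \ref{lemma crossing} now gives the required equivalence.

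If $k' = k$, then $W$ is empty and $T^\circ = T^1$. This set meets $e_\infty^{-1}(w)$ in a dense subset, because $c$ is smooth on that fibre.
\end{proof}

\section{Proofs of Theorems \ref{theorem local} and \ref{theorem Morel}}

We first record what Proposition \ref{proposition comb} says at a point of $X$.

\begin{lemma}
\label{lemma interior}
Let $X$ be smooth and log rationally connected, and let $x \in X(k)$. There are a smooth variety $V$, a point $v \in V(k)$, a dense open subset $V^\circ \subset V$ and a smooth morphism $\psi: V \to X$ with $\psi(v) = x$, such that $\psi(v') \approx x$ for every field $F/k$ and every $v' \in V^\circ(F)$.
\end{lemma}

\begin{proof}
Use case (A). Then $Y' = X \times (\Sigma \setminus E)^I$ and $\varphi$ is the projection. Choose $w \in Y'(k)$ over $x$ and apply Proposition \ref{proposition comb}. Let $V$ be the connected component of $e_\infty^{-1}(w) \cap e_0^{-1}(Y')$ that contains $v = \tau_0$. Take $V^\circ = V \cap T^\circ$ and $\psi = \varphi e_0$.
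\end{proof}

\subsection*{Proof of Theorem \ref{theorem local}}
We use two consequences of the implicit function theorem over $K$. Smooth morphisms are open on $K$-points. The $K$-points of a dense open subset of a smooth variety are dense among all its $K$-points.

\smallskip
\noindent\emph{The classes are open.}
By Lemma \ref{lemma interior}, every $x \in X(K)$ has an open neighbourhood $N_x = \psi(V(K))$ with a dense open subset $N_x^\circ = \psi(V^\circ(K))$ of points equivalent to $x$ under $\approx$. If $x' \in N_x$, then $N_x^\circ$ meets $N_{x'}^\circ$, so $x' \approx x$. Thus the classes are open. If $K$ is archimedean, they are unions of connected components of $X(K)$ and hence finite in number.

\smallskip
\noindent\emph{Finiteness for $p$-adic $K$.}
The field $K$ has only finitely many extensions of degree at most $\delta$ in $\overline K$. Let $k'$ be their compositum, and form $Y$ as in case (B). Then $k'$ splits the fibre of $\widetilde Y$ over every $w \in \Yet(K)$, so Proposition \ref{proposition comb} applies to all these points.

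Fix such a $w$. The image of $T(K)$ contains $N_w \times N_w$ for some open neighbourhood $N_w$ of $w$ in $Y(K)$. Let $y, y' \in N_w \cap Y'(K)$, and choose $\tau \in T(K)$ over $(y,y')$. There are points of $T^\circ(K)$ arbitrarily close to $\tau$, and the classes in $X(K)$ are open. Hence $\varphi(y) \approx \varphi(y')$. In other words,
\begin{equation}
\label{eqn one class}
\varphi(N_w \cap Y'(K)) \text{ is contained in a single class.}
\end{equation}

We now construct a compact subset of $\Yet(K)$ whose image in $\overline X(K)$ contains $X^\circ(K)$. The line $s \mapsto [s:0:1]$ lifts to a map $\A^1 \to \Sigma$ along which $E$ pulls back to $[0]$. Compose it with the diagonal $\Sigma \to B$. For $i \notin I_\infty$, take as second component a fixed $K$-point of $\Sigma \setminus E$. We obtain maps $\iota_i: \A^1 \to B_i$ that avoid the auxiliary divisors and satisfy $\iota_i^*H_i = md\,[0]$.

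Cover $\overline X(K)$ by finitely many compact sets $Q$, each contained in a Zariski open subset on which the $D_i$ have equations $x_i$. Scale these so that $|x_i| \leq 1$ on $Q$. Let $\varpi$ be a uniformizer of $K$, and put
\[
Q^+ = \bigl\{ (x, (s_i), (\lambda_i)) \in Q \times K^I \times K^I :\ x_i(x) = \lambda_i s_i^{md},\ \ |s_i| \leq 1,\ \ |\varpi|^{md} \leq |\lambda_i| \leq 1 \bigr\}.
\]
This set is compact, and its projection to $Q$ contains $Q \cap X^\circ(K)$. By \eqref{eqn Y}, the $\iota_i$ define a continuous map $Q^+ \to Y(K)$ over $\overline X(K)$. By Lemma \ref{lemma Y}$(c)$ its image lies in $\Yet(K)$. The union of these finitely many images is the required compact set.

Finitely many of the $N_w$ cover it. By \eqref{eqn one class}, $X^\circ(K)$ meets only finitely many classes. Every class is open and therefore meets $X^\circ(K)$. This proves (1).

\smallskip
\noindent\emph{The remaining assertions.}
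The maps $\cS^n(X)(K) \to \cS^{n+1}(X)(K)$ are surjective, and their colimit is $\piA(X)(K)$ by \cite[Theorem 2.2]{BRS}. So (2) follows from (1).

Let $K = \R$. The presheaf on $Sm_\R$ that sends $U$ to the set of locally constant maps $U(\R) \to \pi_0(X(\R))$ is an $\A^1$-invariant Nisnevich sheaf. Hence $X(\R) \to \pi_0(X(\R))$ factors through $\piA(X)(\R)$. Together with (1), this gives surjections
\[
\pi_0(X(\R)) \to \cS^2(X)(\R) \to \piA(X)(\R) \to \pi_0(X(\R))
\]
whose composite is the identity. This proves (3). \qed

\subsection*{Proof of Theorem \ref{theorem Morel}}
Let $x \in X(k)$, and take $\psi: (V,v) \to (X,x)$ as in Lemma \ref{lemma interior}. The generic point of $\Spec \cO^h_{V,v}$ lies in $V^\circ$. By Lemma \ref{lemma generic}, $\psi$ agrees with the constant $x$ in $\piA(X)(\cO^h_{V,v})$. The smooth morphism $\psi$ has a section through $v$ over $\cO^h_{X,x}$. Restricting along it, we find that the canonical map $\Spec \cO^h_{X,x} \to X$ agrees with the constant $x$ in $\piA(X)$. Log rational connectedness is preserved by field extension, so the same holds for rational points over any extension of $k$.

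Now let $\cO$ be as in (1). As $\cO$ is henselian of characteristic zero, the reduction map has a $k$-algebra section $\kappa \to \cO$. Every $y \in X(\cO)$ then factors through the henselization of $X_\kappa$ at the reduction $\bar y \in X(\kappa)$. So $y$ and $\bar y$ agree in $\piA(X)(\cO)$. Thus $\piA(X)(\kappa) \to \piA(X)(\cO)$ is surjective. Reduction is a left inverse to this map, which proves (1).

By (1), a section of $\piA(X)$ over a smooth scheme is determined by its values on the residue fields of all points. Let $U \in Sm_k$ and $\sigma \in \piA(X)(U \times \A^1)$. A point of $U \times \A^1$ with residue field $\kappa$ is a pair $(u,a) \in U(\kappa) \times \kappa$. Since $\cL(X)$ is $\A^1$-invariant, $\sigma(u,a)$ and $\sigma(u,0)$ have the same image in $\cL(X)(\kappa)$. By \cite[Theorem 2.2]{BRS} they are equal. So $\sigma$ is the pullback of its restriction to $U \times \{0\}$. Hence $\piA(X)$ is $\A^1$-invariant, and \eqref{eqn comparison} is an isomorphism by the universal property of $\cL(X)$. \qed

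\medskip
We close with a partial converse to Theorem \ref{theorem local}.

\begin{proposition}
\label{proposition converse}
Let $K$ be a local field of characteristic zero. Let $X = \overline X \setminus D$, where $\overline X$ is a smooth projective $K$-variety and $D$ is a simple normal crossing divisor. If $\piA(X)(K)$ is nonempty and at most countable, then
\[
H^0(\overline X, \Omega^1_{\overline X}(\log D)^{\otimes j}) = 0 \quad \text{for all } j \geq 1.
\]
For a smooth surface $X$ with a $K$-point, $\piA(X)(K)$ is therefore finite if $X$ is log rationally connected, and uncountable otherwise.
\end{proposition}

\begin{proof}
Let $\omega$ be such a tensor. Choose a countable subfield $k \subset K$ over which $\overline X$, $D$, $\omega$ and a representative of each element of $\piA(X)(K)$ are defined.

For $U \in Sm_k$, let $\mathcal T(U)$ be the space of sections of $(\Omega^1_{U/k})^{\otimes j}$ that extend to logarithmic tensors on one, equivalently any, normal crossing compactification. Logarithmic tensors are preserved by pullback. In characteristic zero the logarithmic condition can be tested after a dominant \'etale base change. So $\mathcal T$ is a Nisnevich sheaf. It is $\A^1$-invariant because $\Omega^1_{\PP^1}(\log \infty) = \cO(-1)$. Thus $x^*\omega \in (\Omega^1_{K/k})^{\otimes j}$ depends only on the class of $x \in X(K)$ in $\piA(X)(K)$. Every class contains a $k$-point, so $x^*\omega = 0$ for all $x$.

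By Baire's theorem, some $x \in X(K)$ lies over the generic point of the $k$-model of $X$. Pullback of tensors along this point is injective, so $\omega = 0$. For surfaces, the vanishing of all logarithmic tensors is equivalent to log rational connectedness by a theorem of Zhu \cite{Zhu}. The last assertion follows from this and Theorem \ref{theorem local}.
\end{proof}

\begin{remark}
We do not prove the converse of Theorem \ref{theorem local} in dimension three or more. By Proposition \ref{proposition converse} it would follow from the logarithmic form of Mumford's conjecture, which says that the vanishing above implies log rational connectedness.
\end{remark}

\begin{remark}
Our arguments do not address Morel's conjecture for smooth varieties that are not log rationally connected. Part (1) of Theorem \ref{theorem Morel}, on which the proof rests, already fails for $\mathbb G_m$.
\end{remark}

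\end{document}
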